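\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{spec}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Analytic Ground States in the Spin Boson Model without Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hasler and Herbst: at weak coupling the massless spin-boson
model has a unique ground state, even without infrared regularization, and this state and its
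energy are analytic in the coupling constant. The eigenvector is found as an exponential in a
weighted $L^1$ algebra of wave functions, by one application of the contraction mapping principle.
Interpolation between $L^1$ and $L^\infty$ then places it in Fock space. The argument needs no
renormalization, multiscale analysis, or cluster expansion. It also yields continuity in an infrared
cutoff, an explicit disc of analyticity, and a resolvent bound for complex coupling.
\end{abstract}

\section{Introduction}
\label{sec:int}

In the spin boson model a system with two levels emits and absorbs quanta of a scalar field, and
changes level each time it does so. When the field is massless, the lowest eigenvalue of the
uncoupled system sits at the threshold of the continuous spectrum. If moreover the form factor does
not vanish at zero momentum, individual terms of the perturbation series diverge in the infrared.

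Hasler and Herbst \cite{HH11} showed that a ground state nevertheless exists at weak coupling. They
proved that it is unique, that the state and its energy are analytic in the coupling constant, and
that both vary continuously with an infrared cutoff, on a disc of couplings independent of that
cutoff. Their proof adapts the operator theoretic renormalization of \cite{BFS98,BCFS03}, which had
been used in \cite{GH09} to prove analyticity in an infrared regular model. The purpose of this paper
is to prove all of these statements by elementary means, under a somewhat weaker hypothesis.

Parts of the theorem have since been obtained in other ways. Abdesselam \cite{A11} proved
analyticity of the energy, but not of the state, by a cluster expansion for a long range Ising
model; see \cite{AH12} for Nelson models. For real coupling, existence of the ground state was
reproved by multiscale analysis in \cite{BBKM17}, and by a compactness argument combined with an
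Ising correlation bound in \cite{HHS21} and its companion papers. That line of work is reviewed in
\cite{BHKP25}, where it is shown that the ground state disappears at strong coupling. Asymptotic
expansions for more general spin boson models are derived in \cite{BHL16}. Analyticity of the state
for quadratic Hamiltonians, which can be diagonalized explicitly, is treated in \cite{IIMS26}. For
the analyticity of the state in the infrared critical spin boson model we know of no earlier proof
that avoids renormalization.

Our proof rests on three observations. Write $v$ for the coupling function and $\omega$ for the
boson energy. First, on the $L^1$ space with weight $|v|/\omega$ for each boson, the annihilation
operator is bounded by the field energy $H_f$, with no additive constant. This space is an algebra,
so we may look for an eigenvector of the form $e^W$. The equation for $W$ is a contraction in which
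the eigenvalue appears in no denominator. Second, conjugation by $e^W$ turns $H_\lambda-E$ into
$(1+G)H_0$ with $\|G\|\le 1/2$, so the resolvent can be written down all the way to the threshold.
Third, the resolvent is equal to its transpose. Its $L^1$ bound is therefore also an $L^\infty$
bound, and hence a bound on Fock space.

Several ingredients are borrowed. The exponential ansatz is that of coupled cluster theory
\cite{CK60} and of Kirkwood and Thomas \cite{KT83}. Datta and Kennedy \cite{DK02} solved the
Kirkwood--Thomas equation for gapped spin systems by a contraction in a weighted $\ell^1$ norm, and
our equation \eqref{eq:kt} is modelled on theirs. For such systems the conjugated Hamiltonian is
also estimated in \cite{DK02,Y04}. The representation of Fock space by finite sets is due to
Guichardet \cite{G72}, and the product we use is a variant of the one in \cite[Section 4.4]{R69}.
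The weight $|v|/\omega$ is familiar from pull-through estimates \cite{F73}. The passage from $L^1$
to $L^2$ is a form of Schur's test; compare \cite{L54}. What we add is the observation that this
weight makes the method work in the absence of a gap, together with the return to Hilbert space
through the resolvent.

\section{Model and Statement of Results}
\label{sec:mod}

Let $\FF$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$ and with creation and
annihilation operators $a^*(\cdot)$ and $a(\cdot)$. Put $\omega(k)=|k|$ and $H_f=d\Gamma(\omega)$.
On $\HH=\C^2\otimes\FF$ we consider, for $\lambda\in\C$,
$$
H_\lambda := H_0+\lambda\,\sigma_x\otimes\big(a^*(v)+a(v)\big),\qquad
H_0:=\tau\otimes 1+1\otimes H_f ,
$$
where
$$
\tau=\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad
\sigma_x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
v:=\frac{f}{4\pi\sqrt{\omega}} .
$$
The kernel of $H_0$ is spanned by $\Omega_\downarrow:=\binom{0}{1}\otimes\Omega$. Our hypothesis on
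the form factor $f$ is the following.

\vspace{0.3cm}
\noindent
(H$'$) \quad $\omega^{-1/2}f\in L^2(\R^3)$ and $\omega^{-5/4}f\in L^2(\R^3)$.
\vspace{0.3cm}

\noindent
Hypothesis (H) of \cite{HH11} is $f\in L^2\cap L^\infty$. It implies (H$'$), since $|k|^{-5/2}$ is
locally integrable on $\R^3$. Under (H$'$) the constant
$$
M:=\int \frac{|v(k)|^2}{\omega(k)}\,\rho(k)\,d^3k,\qquad \rho:=\max(1,\omega^{-1/2}),
$$
is finite. We set
$$
\lambda_0:=\frac{1}{5(1+M)},\qquad B_{\lambda_0}:=\{\lambda\in\C \mid |\lambda|<\lambda_0\}.
$$
By the standard inequality
\begin{equation}\label{eq:relbound}
\|a^\#(v)u\|\le\|\omega^{-1/2}v\|\,\|H_f^{1/2}u\|+\|v\|\,\|u\| ,\qquad a^\#\in\{a,a^*\},
\end{equation}
the interaction is infinitesimally $H_0$-bounded. Thus $H_\lambda$ is closed on $D(H_0)$, and
self-adjoint if $\lambda$ is real. By an eigenprojection we mean a bounded projection onto the
eigenspace which commutes with the Hamiltonian.

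\begin{theorem}\label{thm:main1}
Assume (H$'$). For every $\lambda\in B_{\lambda_0}$ the operator $H_\lambda$ has an eigenvalue
$E(\lambda)$, with an eigenvector $\psi(\lambda)$ and an eigenprojection $P(\lambda)$, such that
\begin{itemize}
\item[(i)] $E(\lambda)$ is non-degenerate, and $E(\lambda)=\inf\spec(H_\lambda)$ if $\lambda$ is real,
\item[(ii)] $E$ and $\psi$ are analytic on $B_{\lambda_0}$,
\item[(iii)] $P$ is analytic on $B_{\lambda_0}$ in operator norm, and $P(\lambda)^*=P(\overline\lambda)$,
\item[(iv)] if $\re z>0$, then $H_\lambda-E(\lambda)+z$ has a bounded inverse, of norm at most $3/|z|$.
\end{itemize}
\end{theorem}

For $\sigma\ge0$ let $v_\sigma(k):=v(k)$ if $|k|\ge\sigma$ and $v_\sigma(k):=0$ otherwise. Let
$H_{\lambda,\sigma}$ be the Hamiltonian with $v_\sigma$ in place of $v$. Theorem \ref{thm:main1} is
the case $\sigma=0$ of the next result.

\begin{theorem}\label{thm:main2}
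Assume (H$'$). For every $\lambda\in B_{\lambda_0}$ and $\sigma\ge0$ the operator
$H_{\lambda,\sigma}$ has an eigenvalue $E_\sigma(\lambda)$, with an eigenvector
$\psi_\sigma(\lambda)$ and an eigenprojection $P_\sigma(\lambda)$, for which (i)--(iv) hold. These
three quantities, and their Taylor coefficients at $\lambda=0$, are norm continuous functions of
$\sigma\in[0,\infty)$. The function $E_\sigma$ is even.
\end{theorem}

\begin{corollary}\label{cor:rs}
Assume (H$'$). For $\sigma>0$ the Rayleigh--Schr\"odinger series for the ground state energy and
projection of $H_{\lambda,\sigma}$ converge on $B_{\lambda_0}$. As $\sigma\downarrow0$ their
coefficients tend to the Taylor coefficients of $E$ and $P$.
\end{corollary}

\begin{remark}
These statements contain Theorems 1 and 4 and Corollary 5 of \cite{HH11}, in the numbering of the
arXiv version. We use no result of that paper. We do not treat the variants indicated in its
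Remark 2, or its separate theorem on uniqueness at arbitrary real coupling.
\end{remark}

Section \ref{sec:ban} introduces the function spaces. In Section \ref{sec:fix} we solve the equation
for $W$, and in Section \ref{sec:res} we construct the resolvent. Theorem \ref{thm:main2} is proved
in Section \ref{sec:prov} and Corollary \ref{cor:rs} in Section \ref{sec:ana}.

Multiplying the $n$-boson component by $\prod_j e^{i\arg v(k_j)}$ is a unitary transformation. It
commutes with $H_0$ and intertwines the models with coupling functions $|v_\sigma|$ and $v_\sigma$,
for all $\sigma$ at once. So from now on we assume $v\ge0$. We abbreviate $H:=H_{\lambda,\sigma}$.

\section{Banach Algebras of Wave Functions}
\label{sec:ban}

Let $X$ be the set of pairs $x=(s,K)$, where $s\in\mathbb{Z}_2=\{0,1\}$ and $K$ is a finite subset of
$\R^3$. We equip it with the measure $\int dx:=\sum_s\int dK$, where
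$$
\int g(K)\,dK:=\sum_{n=0}^\infty\frac1{n!}\int g(\{k_1,\dots,k_n\})\,d^3k_1\cdots d^3k_n .
$$
Since $\frac1{n!}\binom nj=\frac1{j!\,(n-j)!}$, every measurable $g\ge0$ satisfies
\begin{equation}\label{eq:sumint}
\int\sum_{J\subset K}g(J,K\setminus J)\,dK=\iint g(J,K)\,dJ\,dK .
\end{equation}
We identify $\HH$ with $L^2(X)$ by letting $u(s,\{k_1,\dots,k_n\})$ be $\sqrt{n!}$ times the
$n$-boson wave function, with $s=0$ for the lower level. The point $o:=(0,\emptyset)$ has measure
one, and $\Omega_\downarrow$ becomes its indicator function, which we denote by $\one$. The
operators $H_f$ and $\tau$ multiply by $\sum_{k\in K}\omega(k)$ and by $2s$. We write $H_0^{-1}$ for
multiplication by $1/H_0(x)$ if $x\ne o$, and by $0$ if $x=o$.

The product
$$
(u*u')(s,K):=\sum_{t\in\mathbb{Z}_2}\ \sum_{J\subset K}u(t,J)\,u'(s-t,K\setminus J)
$$
is commutative and associative, with unit $\one$. Exponentials of functions on $X$ will always refer
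to this product. Let $\eta$ be the function which equals $v_\sigma(k)$ at $(1,\{k\})$ and vanishes
elsewhere. Then $\sigma_x\otimes a^*(v_\sigma)$ acts as $u\mapsto\eta*u$, and
$A:=\sigma_x\otimes a(v_\sigma)$ acts as
$$
(Au)(s,K)=\int v_\sigma(k)\,u(1-s,K\cup\{k\})\,d^3k .
$$
Hence
\begin{equation}\label{eq:H}
Hu=H_0u+\lambda Vu,\qquad Vu:=Au+\eta*u .
\end{equation}
We shall use this formula also for functions which are not square integrable.

For a measurable function $m:\R^3\to(0,\infty)$ put $m(x):=\prod_{k\in K}m(k)$. Let $\cA_m$ be the
space of functions on $X$ for which
$$
\|u\|_m:=\int|u(x)|\,m(x)\,dx<\infty .
$$

\begin{lemma}\label{lem:alg}
The space $\cA_m$ is a Banach algebra with $\|\one\|_m=1$. If $v\le\omega m$ and $H_fu\in\cA_m$, then
the integral defining $Au$ converges absolutely almost everywhere, and
\begin{equation}\label{eq:key}
\|Au\|_m\le\|H_fu\|_m .
\end{equation}
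Moreover, $Au\in\cA_m$ depends continuously on $\sigma$.
\end{lemma}

\begin{proof}
The weight is multiplicative over disjoint unions, so \eqref{eq:sumint} gives
$\|u*u'\|_m\le\|u\|_m\|u'\|_m$. Applying \eqref{eq:sumint} to a function supported on one-point sets
$J$, we find
\begin{align*}
\|Au\|_m&\le\sum_s\iint\omega(k)\,m(k)\,m(s,K)\,|u(s,K\cup\{k\})|\,d^3k\,dK\\
&=\sum_s\int\Big(\sum_{k\in K}\omega(k)\Big)m(s,K)\,|u(s,K)|\,dK=\|H_fu\|_m .
\end{align*}
Continuity in $\sigma$ follows by dominated convergence.
\end{proof}

We need two weights, $w$ and $\rho w$, where
$$
w(k):=v(k)/\omega(k)\ \text{ if } v(k)>0,\qquad w(k):=1\ \text{ otherwise}.
$$
Neither depends on $\sigma$, both satisfy the condition of Lemma \ref{lem:alg}, and
$$
\|\eta\|_w\le\|\eta\|_{\rho w}\le M .
$$
We write $\cA:=\cA_w$ and $\cD:=\{u\in\cA\mid H_fu\in\cA\}$. By \eqref{eq:key}, formula \eqref{eq:H}
defines a map $H:\cD\to\cA$.

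\begin{lemma}\label{lem:conj}
If $W\in\cD$, then multiplication by $e^{W}$ is a bijection of $\cD$. For $u\in\cD$,
$$
e^{-W}*H(e^W*u)=\big(H_0W-\Phi(W)\big)*u+H_0u+\lambda Au+(e^{-\tau W}-\one)*\tau u ,
$$
where
\begin{equation}\label{eq:Phi}
\Phi(W):=e^{-\tau W}-\one+\tau W-\lambda(\eta+AW).
\end{equation}
\end{lemma}

\begin{proof}
Both $H_f$ and $A$ obey the Leibniz rule on $\cD$. For $H_f$ this is additivity of the energy. For
$A$ it follows by sorting the subsets of $K\cup\{k\}$ according to whether they contain $k$. So $\cD$
is a Banach algebra with the norm $\|u\|_w+\|H_fu\|_w$, it contains $e^{\pm W}$, and $H_f+\lambda A$
is a bounded derivation from $\cD$ to $\cA$. Applying this derivation to the exponential series gives
$$
e^{-W}*(H_f+\lambda V)(e^W*u)=\big(H_fW+\lambda(\eta+AW)\big)*u+H_fu+\lambda Au .
$$
The operator $1-\tau$ multiplies by $(-1)^s$, so it is an isometric automorphism of $\cA$. Hence
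$(1-\tau)(e^W*u)=e^{W-\tau W}*(u-\tau u)$, that is,
$$
e^{-W}*\tau(e^W*u)=(\one-e^{-\tau W})*u+e^{-\tau W}*\tau u .
$$
The sum of the two displayed identities is the claim.
\end{proof}

The last lemma of this section connects $\cA$ with $\HH$. We write $\|\cdot\|_2$ for the norm of
$\HH$ and put
$$
(u,u'):=\int u(x)u'(x)\,dx,\qquad \|u\|_\infty:=\esssup_x\frac{|u(x)|}{w(x)} .
$$
Note that the pairing is bilinear. Let $\cC:=\{u\in\cA\mid\|u\|_\infty<\infty\}$. Then
\begin{equation}\label{eq:holder}
\|u\|_2^2\le\|u\|_w\,\|u\|_\infty ,
\end{equation}
and $\cC$ is a dense subspace of both $\cA$ and $\HH$. We call a bounded operator $T$ on $\cA$
\emph{symmetric} if $(u,Tu')=(Tu,u')$ for all $u,u'\in\cC$, and we denote its norm on $\cA$ by
$\|T\|_{\cA}$.

\begin{lemma}\label{lem:schur}
If $T$ is symmetric and $u\in\cC$, then
$$
\|Tu\|_\infty\le\|T\|_{\cA}\|u\|_\infty,\qquad \|Tu\|_2\le\|T\|_{\cA}\|u\|_2 .
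$$
Thus $T$ leaves $\cC$ invariant, and its restriction to $\cC$ extends to an operator on $\HH$ of norm
at most $\|T\|_{\cA}$. We denote the extension by $T$ as well.
\end{lemma}

\begin{proof}
The norms $\|u\|_w$, $\|u\|_2$, $\|u\|_\infty$ are the $L^1$, $L^2$, $L^\infty$ norms of $u/w$ for
the $\sigma$-finite measure $w(x)^2dx$. For $u'\in\cC$ we have
$|(u',Tu)|=|(Tu',u)|\le\|T\|_{\cA}\|u'\|_w\|u\|_\infty$, which gives the first bound. The second
follows from the Riesz--Thorin theorem \cite[Theorem IX.17]{RS2}, by which a linear map of
$L^1\cap L^\infty$ that is bounded by a constant in the $L^1$ and $L^\infty$ norms is bounded by the
same constant in the $L^2$ norm.
\end{proof}

\section{The Fixed Point Equation}
\label{sec:fix}

Taking $u=\one$ in Lemma \ref{lem:conj}, we see that $He^W=Ee^W$ is equivalent to
\begin{equation}\label{eq:kt}
H_0W=\Phi(W)+E\,\one .
\end{equation}

\begin{proposition}\label{prop:fix}
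For $\lambda\in B_{\lambda_0}$ and $\sigma\ge0$, equation \eqref{eq:kt} has a solution
$(W,E)\in\cD\times\C$ which vanishes for $\lambda=0$ and satisfies
$$
\|W\|_w\le\tfrac18,\qquad\|H_0W\|_w\le\tfrac14,\qquad|E|\le\tfrac14,\qquad W(s,\emptyset)=0 .
$$
As an element of $\cA\times\C$ it is analytic in $\lambda$ and continuous in $\sigma$. Replacing
$\lambda$ by $\overline\lambda$ replaces $(W,E)$ by its complex conjugate.
\end{proposition}

\begin{proof}
Call a function on $X$ \emph{even} if it vanishes whenever $s+|K|$ is odd. The even elements of
$\cA_{\rho w}$ form a closed subalgebra containing $\eta$. Evenness is preserved by $A$, $\tau$ and
$H_0^{-1}$.

\vspace{0.3cm}\noindent
\underline{Step 1:} The map $Y\mapsto\Phi(H_0^{-1}Y)$ is a contraction of the set of even $Y$ with
$\|Y\|_{\rho w}\le\frac14$.
\vspace{0.3cm}

The operators $\tau H_0^{-1}$ and $AH_0^{-1}$ have norm at most one on $\cA_{\rho w}$, the second by
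\eqref{eq:key}. So \eqref{eq:Phi} defines an even element $\Phi(H_0^{-1}Y)$ of $\cA_{\rho w}$, and
the exponential series gives
$$
\|\Phi(H_0^{-1}Y)\|_{\rho w}\le e^{1/4}-\tfrac54+|\lambda|\big(M+\tfrac14\big)
\le e^{1/4}-\tfrac54+\tfrac15<\tfrac14 .
$$
In the same way, the Lipschitz constant of the map is at most
\begin{equation}\label{eq:half}
e^{1/4}-1+|\lambda|<\tfrac12 .
\end{equation}

Let $Y$ be the fixed point, and put $W:=H_0^{-1}Y$ and $E:=-Y(o)$. Then $H_0W=Y+E\one$, which is
\eqref{eq:kt}. The bounds on $H_0W$ and $E$ are immediate. We have $W(0,\emptyset)=0$ by the
definition of $H_0^{-1}$, and $W(1,\emptyset)=0$ by evenness.

\vspace{0.3cm}\noindent
\underline{Step 2:} Every even $Y\in\cA_{\rho w}$ satisfies $\|H_0^{-1}Y\|_w\le\frac12\|Y\|_{\rho w}$.
\vspace{0.3cm}

Let $x=(s,K)\neq o$ with $s+|K|$ even. Either $s=1$, and then $H_0(x)\ge2$. Or $K$ contains two
points $k,k'$, and then $H_0(x)\ge2\sqrt{\omega(k)\omega(k')}$. In both cases
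$1/H_0(x)\le\rho(x)/2$, which proves the claim. In particular $W\in\cD$ and $\|W\|_w\le\frac18$.

\vspace{0.3cm}\noindent
\underline{Step 3:} Dependence on the parameters.
\vspace{0.3cm}

By Step 2, $(W,E)$ is a bounded linear function of $Y$, so it suffices to consider $Y$. The iterates
of the contraction, started at $0$, are analytic in $\lambda$ and are conjugated when $\lambda$ is.
They vanish for $\lambda=0$ and converge to $Y$ uniformly on $B_{\lambda_0}$. Finally, displaying the
cutoff as a subscript, we obtain from \eqref{eq:half}
$$
\|Y_{\sigma'}-Y_\sigma\|_{\rho w}\le
2\,\|\Phi_{\sigma'}(H_0^{-1}Y_\sigma)-\Phi_\sigma(H_0^{-1}Y_\sigma)\|_{\rho w}.
$$
The right side tends to zero as $\sigma'\to\sigma$, by Lemma \ref{lem:alg} for the term containing
$A$ and by dominated convergence for the term containing $\eta$.
\end{proof}

Step 2 is where the symmetry of the model matters. It excludes the configurations $(0,\{k\})$, on
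which $W$ would be of size $v/\omega$ and in general would not belong to $\cA$.

\section{Construction of the Resolvent}
\label{sec:res}

Let $(W,E)$ be as in Proposition \ref{prop:fix}. Define bounded operators on $\cA$ by
$$
Uu:=e^W*u,\qquad Gu:=\lambda AH_0^{-1}u+(e^{-\tau W}-\one)*(\tau H_0^{-1}u),\qquad
\Pi u:=u(o)\one .
$$
Then $\|U^{\pm1}\|_{\cA}\le e^{1/8}$ and $G\one=0$. By \eqref{eq:key} and \eqref{eq:half} we have
$\|G\|_{\cA}\le\frac12$. Since $A\one=\tau\one=0$, Lemma \ref{lem:conj} and \eqref{eq:kt} say that
\begin{equation}\label{eq:similar}
H-E=U(1+G)H_0U^{-1}\qquad\text{on }\cD .
\end{equation}

\begin{proposition}\label{prop:resA}
For $\re z>0$ the map $H-E+z:\cD\to\cA$ is bijective. Its inverse $R(z)$ is analytic in $z$, and
$\|zR(z)\|_{\cA}\le3$. As $z\downarrow0$, $zR(z)$ converges strongly on $\cA$ to
\begin{equation}\label{eq:P}
P:=U\,\Pi\,(1+G)^{-1}U^{-1}.
\end{equation}
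This is a projection onto $\C e^W$, and $P\one=c\,e^W$ with $|c|\ge\frac12$.
\end{proposition}

\begin{proof}
For $\re z>0$ the multiplication operators $J_z:=H_0(H_0+z)^{-1}$ and $1-J_z=z(H_0+z)^{-1}$ have norm
at most one, and $H_0+z:\cD\to\cA$ is bijective. By \eqref{eq:similar},
$$
H-E+z=U(1+GJ_z)(H_0+z)U^{-1}.
$$
So the inverse exists, and
$$
zR(z)=U(1-J_z)(1+GJ_z)^{-1}U^{-1}.
$$
This is analytic in $z$ and has norm at most $2e^{1/4}<3$. Since $H_0(x)>0$ for almost every
$x\ne o$, dominated convergence shows that $J_z\to1-\Pi$ strongly as $z\downarrow0$. As $G\Pi=0$, the
Neumann series then shows that $(1+GJ_z)^{-1}\to(1+G)^{-1}$ strongly. This gives \eqref{eq:P}.

The range of $P$ lies in $\C e^W$. From $(1+G)^{-1}\one=\one$ we get $Pe^W=e^W$, and also
$P\one=c\,e^W$ with
$$
c=1+\big[(1+G)^{-1}(e^{-W}-\one)\big](o).
$$
Hence $|c-1|\le2(e^{1/8}-1)<\frac12$.
\end{proof}

\begin{proposition}\label{prop:resH}
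The operators $R(z)$, $\re z>0$, and $P$ are symmetric. The extension of $R(z)$ to $\HH$ is the
inverse of $H-E+z:D(H_0)\to\HH$, and $zR(z)\to P$ strongly on $\HH$ as $z\downarrow0$.
\end{proposition}

\begin{proof}
Let $z$ be real and large, and put $\zeta:=z-E$. The operator $\lambda V(H_0+\zeta)^{-1}$ has norm
less than one on $\HH$ by \eqref{eq:relbound}. On $\cA$ its norm is at most
$|\lambda|(1+M/|\zeta|)<1$ by \eqref{eq:key}. So for $u\in\cC$ the series
$$
\sum_{n=0}^\infty(H_0+\zeta)^{-1}\big[-\lambda V(H_0+\zeta)^{-1}\big]^nu
$$
converges in $\cA$ to $R(z)u$, and in $\HH$ to the Hilbert space resolvent $(H-E+z)^{-1}u$. Its terms
are the same functions on $X$ in both cases, so the two limits agree.

On $D(H_0)$ the operators $H_0$ and $V$ are Hermitian and commute with complex conjugation. Hence
$(u,Hu')=(Hu,u')$ on $D(H_0)$, and the Hilbert space resolvent has the same symmetry. Therefore
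$$
(u,R(z)u')=(R(z)u,u'),\qquad u,u'\in\cC,
$$
for large real $z$. Both sides are analytic for $\re z>0$, because elements of $\cC$ define bounded
functionals on $\cA$. So every $R(z)$ is symmetric, and so is the strong limit $P$. By Lemma
\ref{lem:schur} these operators extend to $\HH$, and $zR(z)$ and $P$ have norm at most $3$ there.

Fix a large real $z_0$, so that $R(z_0)=(H-E+z_0)^{-1}$ on $\HH$. The resolvent equations
$$
R(z)-R(z_0)=(z_0-z)R(z_0)R(z)=(z_0-z)R(z)R(z_0)
$$
hold on $\cA$, hence on $\cC$, and hence on $\HH$. The first shows that $R(z)$ maps $\HH$ into
$D(H_0)$ and that $(H-E+z)R(z)=1$. The second shows that $R(z)(H-E+z)=1$ on $D(H_0)$.

Finally let $u\in\cC$. As $z\downarrow0$, the function $zR(z)u-Pu$ tends to zero in $\cA$, and by
Lemma \ref{lem:schur} it stays bounded in $\|\cdot\|_\infty$. By \eqref{eq:holder} it tends to zero in
$\HH$. The uniform bound on $zR(z)$ extends this to all $u\in\HH$.
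\end{proof}

\section{Proving the Main Theorem}
\label{sec:prov}

\noindent
{\it Proof of Theorem \ref{thm:main2}.}
We take $E_\sigma(\lambda):=E$, $P_\sigma(\lambda):=P$, and
$$
\psi_\sigma(\lambda):=\psi:=e^W=c^{-1}P\one .
$$
Since $W(s,\emptyset)=0$, we have $\psi(o)=1$. Lemma \ref{lem:schur} shows that $\psi\in\cC$, with
\begin{equation}\label{eq:psibound}
\|\psi\|_\infty\le6,\qquad\|\psi\|_2\le6 .
\end{equation}
For $u\in\cC$ the vector $Pu$ is a multiple of $\psi$, with coefficient
$(Pu)(o)=(\one,Pu)=(P\one,u)=c\,(\psi,u)$. Taking $u=\psi$ gives $c\,(\psi,\psi)=1$. Thus
\begin{equation}\label{eq:rankone}
Pu=\frac{(\psi,u)}{(\psi,\psi)}\,\psi,\qquad u\in\HH .
\end{equation}

By \eqref{eq:similar} we have $(H-E)\psi=0$ in $\cA$, so $\psi=zR(z)\psi$. Proposition
\ref{prop:resH} now shows that $\psi\in D(H_0)$ and that $H\psi=E\psi$ in $\HH$. For any
$u\in D(H_0)$,
$$
P(H-E)u=\lim_{z\downarrow0}z\big(u-zR(z)u\big)=0 ,
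$$
so $P$ commutes with $H$. If $Hu=Eu$, then $u=zR(z)u\to Pu$, so $u\in\C\psi$. Hence $E$ is a
non-degenerate eigenvalue with eigenprojection $P$. Statement (iv) is contained in Propositions
\ref{prop:resA} and \ref{prop:resH}. If $\lambda$ is real, then so is $E$, and (iv) excludes spectrum
below $E$. This proves (i).

By Proposition \ref{prop:fix} and \eqref{eq:P}, $E$ is analytic in $\lambda$, and $P$ is analytic in
the operator norm of $\cA$. The symmetric operators form a closed subspace, on which extension to
$\HH$ is a linear contraction by Lemma \ref{lem:schur}. So $P$ is analytic in the operator norm of
$\HH$. It follows that $c=(\one,P\one)$ and $\psi=c^{-1}P\one$ are analytic. Since
$\psi_\sigma(\overline\lambda)=\overline{\psi_\sigma(\lambda)}$, formula \eqref{eq:rankone} gives
$P_\sigma(\lambda)^*=P_\sigma(\overline\lambda)$. This proves (ii) and (iii).

By Proposition \ref{prop:fix}, $E$ and $\psi\in\cA$ are continuous in $\sigma$. By \eqref{eq:holder}
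and \eqref{eq:psibound}, $\psi$ is then continuous in $\HH$, and by \eqref{eq:rankone} $P$ is norm
continuous. The three quantities are bounded uniformly in $\lambda$ and $\sigma$. Continuity of their
Taylor coefficients therefore follows from Cauchy's formula and dominated convergence.

Multiplication by $(-1)^{|K|}$ is unitary and transforms $H_{\lambda,\sigma}$ into
$H_{-\lambda,\sigma}$. By (i), $E_\sigma(-\lambda)=E_\sigma(\lambda)$ for real $\lambda$, and by
analyticity this holds on all of $B_{\lambda_0}$.
\qed

\section{Analytic Perturbation Theory}
\label{sec:ana}

Let $\sigma>0$, and let $\HH_\sigma\subset\HH$ consist of the functions supported on configurations
with $|k|\ge\sigma$ for all $k\in K$. This subspace reduces $H_{\lambda,\sigma}$, and on it $0$ is an
isolated simple eigenvalue of $H_0$. By regular perturbation theory \cite[Chapter VII]{K}, for small
$|\lambda|$ the restriction of $H_{\lambda,\sigma}$ to $\HH_\sigma$ has exactly one spectral point in
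a fixed neighborhood of $0$. This point is a simple eigenvalue $\widehat E_\sigma(\lambda)$, and both
it and its Riesz projection $\widehat P_\sigma(\lambda)$ are analytic. We extend
$\widehat P_\sigma(\lambda)$ by zero to $\HH_\sigma^\perp$. The Rayleigh--Schr\"odinger series are
the Taylor series of these two functions.

\vspace{0.3cm}
\noindent
{\it Proof of Corollary \ref{cor:rs}.}
The support condition defining $\HH_\sigma$ holds for $\one$ and $\eta$, and it is preserved by $*$,
$A$, $\tau$ and $H_0^{-1}$. It therefore holds for the iterates in the proof of Proposition
\ref{prop:fix}, and so $\psi_\sigma(\lambda)\in\HH_\sigma$. Since $E_\sigma(0)=0$, we conclude that
$E_\sigma(\lambda)=\widehat E_\sigma(\lambda)$ for small $|\lambda|$. For small real $\lambda$, both
$P_\sigma(\lambda)$ and $\widehat P_\sigma(\lambda)$ are the orthogonal projection onto
$\C\psi_\sigma(\lambda)$. Hence the Rayleigh--Schr\"odinger series are the Taylor series of
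$E_\sigma$ and $P_\sigma$, and the corollary follows from Theorem \ref{thm:main2}.
\qed

\vspace{0.3cm}

In \cite{HH11} it is observed that divergent terms cancel in the fourth order of the series for $P$,
and the question is raised whether such cancellations can be understood systematically. Equation
\eqref{eq:kt} gives one way to organize them. Expanded in powers of $\lambda$, it is a recursion for
the coefficients of $W=\log\psi$. By Steps 1 and 2 in the proof of Proposition \ref{prop:fix}, every
term this recursion produces lies in $\cA$, also for $\sigma=0$.

\end{document}
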